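\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\ul}{\underline}
\newcommand{\PSpace}{\textup{\textsc{PSpace}}}
\newcommand{\PTime}{\textup{\textsc{PTime}}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pow}{pow}

\title{Finite-valued Streaming String Transducers without Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filiot, Jecker, L\"oding, Muscholl, Puppis and Winter showed that one can decide
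whether a copyless streaming string transducer (SST) has a bounded number of
outputs per input. The problem is in \PSpace, and in \PTime{} for a fixed number
of variables. Their proof depends on a notion of delay between runs and on two
substantial theorems about that notion.

We give a short proof of the same result that does not use delays. It combines an
elementary pumping lemma with a congruence of finite index. Apart from textbook
facts, it relies only on the classical criterion for finite ambiguity of automata
and on the zeroness test for weighted automata. We also give a short proof of
their theorem that every $k$-valued SST is a union of $k$ single-valued ones.
\end{abstract}

\section{Introduction}

A transducer is an automaton that produces an output word while it processes an
input word. A one-way transducer writes its output from left to right. The
\emph{streaming string transducers} (SSTs) of Alur and \v{C}ern\'y~\cite{AC10}
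assemble it in finitely many variables, whose contents may be concatenated but
not copied. In both models non-determinism allows several outputs for one input,
and it makes equivalence undecidable.

Much of the theory survives for \emph{finite-valued} transducers, where the
number of outputs per input is bounded. For one-way transducers, Weber proved
that this property is decidable~\cite{Web90}, and that a $k$-valued transducer
is a union of $k$ single-valued ones~\cite{Web96}. Sakarovitch and de Souza
reproved both results using lexicographic coverings~\cite{SdS08,SdS10}. Alur and
Deshmukh~\cite{AD11} asked whether the two results extend to SSTs. Decomposition
was first obtained for one variable~\cite{GMPS17}. Equivalence of finite-valued
SSTs~\cite{MP19} and finite valuedness of two-way transducers~\cite{YY22} were
then shown to be decidable. Filiot, Jecker, L\"oding, Muscholl, Puppis and
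Winter~\cite{FJLMPW25} finally answered both questions.

The proof in~\cite{FJLMPW25}, which is the only one we know, characterizes finite
valuedness by forbidden substructures called W-patterns. It compares two runs by
their \emph{delay}, which is defined by cutting the output into periodic factors.
From~\cite{FJLW23} it imports that bounded delay is a regular property, and that
runs with large delay can be pumped to produce different outputs. The following
example suggests that one can work with pumping alone.

\begin{example}
Consider two transducers that read $v_1\#\cdots v_n\#$, with non-empty blocks
$v_i$, and non-deterministically select one block. The first outputs the initial
letter of that block, and is finite-valued. The second outputs the whole block,
and is not. For both, moving the selection between equal blocks preserves the
output, and moving it between unrelated blocks may change it. They differ when
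the selection moves from a block to a pumped copy of it: only the second
transducer can notice such a move.
\end{example}

\paragraph{Contributions.}
We give new proofs of the two results of~\cite{FJLMPW25} mentioned above. The
first is the decomposition theorem.

\begin{theorem}\label{thm:decomposition}
Every $k$-valued SST can be transformed, in elementary time, into an equivalent
union of $k$ unambiguous SSTs.
\end{theorem}

As in~\cite{FJLMPW25}, the components can then be made deterministic by the known
determinization of single-valued SSTs~\cite{AC10,AD11}. The second result is the
main theorem of~\cite{FJLMPW25}, and it is our main concern.

\begin{theorem}\label{thm:main}
Finite valuedness of SSTs is decidable in \PSpace, and in \PTime{} when the
number of variables is fixed. Equivalence of deterministic SSTs reduces to it in
polynomial time.
\end{theorem}

We pump by replacing a factor $a$ with $a(ca)^n$, where $aca$ and $a$ act in the
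same way on states and variables. For this kind of pumping, an equality of
outputs that holds for all $n\ge1$ also holds for $n=0$. We may therefore insert
auxiliary blocks into an input, reason with them, and then remove them. If the
selection can move between a block and a pumped copy of it, this lets us move it
between any two blocks joined by a chain of pumping and unpumping steps. Such
chains define a congruence of finite index, and this congruence supplies the
regularity for which~\cite{FJLMPW25} needs delays. Removing blocks also makes it
easy to obtain many outputs from one forbidden pattern.

Several ingredients come from earlier work. We follow~\cite{FJLMPW25} in using
skeletons, in keeping only lexicographically minimal runs before applying the
criterion for finite ambiguity, and in satisfying several word inequalities at
once. The lower bound is theirs. Our forbidden pattern is a variant of their
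W-pattern, whose ancestors are in~\cite{Web90,SdS08}. Encoding words as numbers
is a standard device in transducer theory (see~\cite{Boj19}). Other debts are
noted where they arise. No result of~\cite{FJLMPW25} or~\cite{FJLW23} is used in
our proofs. The proof of Theorem~\ref{thm:main} consists of
Sections~\ref{sec:prelim} and~\ref{sec:finite}, and is independent of
Section~\ref{sec:decomposition}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\N=\{0,1,2,\dots\}$ and $\Sigma$ is a non-empty finite alphabet.

\paragraph{Variable updates.}
Fix variables $\X=\{X_1,\dots,X_m\}$. A word over $\Sigma\uplus\X$ is
\emph{copyless} if no variable occurs twice in it. An \emph{update} is a map
$\alpha\colon\X\to(\Sigma\uplus\X)^*$ such that $\alpha(X_1)\cdots\alpha(X_m)$ is
copyless. A \emph{valuation} is a map $\nu\colon\X\to\Sigma^*$. We extend both to
morphisms that fix the letters of $\Sigma$. Executing $\alpha$ turns $\nu$ into
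$\nu\circ\alpha$. The valuation $\nu_0$ maps every variable to the empty word
$\varepsilon$.

\paragraph{Streaming string transducers.}
An \emph{SST} $T$ has a finite set $Q$ of states, some initial and some final, a
copyless word $O(q)$ for each final state $q$, and a finite set $\Delta$ of
transitions $(p,\sigma,\alpha,q)$. Such a transition goes from $p$ to $q$, reads
$\sigma\in\Sigma$, and executes the update $\alpha$. The size $|T|$ is the length
of the description of $T$.

A \emph{run} is a word $\rho\in\Delta^*$ of consecutive transitions. Its
\emph{input} is the word it reads. If its updates are $\alpha_1,\dots,\alpha_n$,
we put $\alpha_\rho=\alpha_1\circ\dots\circ\alpha_n$. A non-empty run is
\emph{accepting} if it leads from an initial state to a final state $q$, and then
its \emph{output} is $\out(\rho)=(\nu_0\circ\alpha_\rho)(O(q))$. The empty input
has the outputs $\nu_0(O(q))$, for $q$ both initial and final. There are at most
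$|Q|$ of these, so they do not affect finite valuedness.

The SST is \emph{$k$-valued} if each input has at most $k$ outputs, and
\emph{finite-valued} if it is $k$-valued for some $k$. It is \emph{unambiguous}
if each input has at most one accepting run, and \emph{deterministic} if it has
one initial state and at most one transition for each source state and letter.
Two SSTs are \emph{equivalent} if they give the same outputs on every input.

\paragraph{Tracks.}
Let $\Gamma_j\subseteq\Delta^j$ be the set of $j$-tuples of transitions that read
the same letter. We identify a word over $\Gamma_j$ with a $j$-tuple of words over
$\Delta$ that have the same input, and call these its \emph{tracks}.

\subsection{Pumping and word combinatorics}

The \emph{skeleton} of a word over $\Sigma\uplus\X$, or of an update, is obtained
by erasing the letters of $\Sigma$. Skeletons of updates form a monoid under
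composition, of size $2^{O(m\log(m+1))}$.

The \emph{type} $h(\rho)$ of a non-empty run $\rho$ consists of its first state,
the skeleton of $\alpha_\rho$, and its last state. The empty word has type $1$,
and words over $\Delta$ that are not runs have type $0$. Thus $h$ is a morphism
from $\Delta^*$ to a finite monoid $M$ of size $|Q|^2\,2^{O(m\log(m+1))}+2$. We
apply $h$ track by track to words over $\Gamma_j$. A \emph{loop} is a non-empty
run of idempotent type. In particular, a loop ends in the state where it starts.

The next lemma is a variant of the pumping lemmas in~\cite{MP19,FJLMPW25}. What
matters for us is that it covers the exponent $0$.

\begin{lemma}\label{lem:pump}
Let $aca$ be a run with $h(aca)=h(a)$. There are words $y_X,z_X\in\Sigma^*$, for
$X\in\X$, with the following property. If $a$ turns some valuation into $\nu$,
then for all $n\ge0$ the run $a(ca)^n$ turns it into
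$X\mapsto y_X^n\,\nu(X)\,z_X^n$.
\end{lemma}

\begin{proof}
Call $X$ \emph{dead} if $\alpha_a(X)\in\Sigma^*$, and \emph{live} otherwise.
After each copy of $a$, a dead variable $X$ holds the fixed word $\alpha_a(X)$,
so we take $y_X=z_X=\varepsilon$.

Let $X$ be live, and put $\beta=\alpha_{ca}$. The words $\alpha_a(\beta(X))$ and
$\alpha_a(X)$ have the same skeleton. The skeletons of the words $\alpha_a(Y)$,
for live $Y$, are non-empty and use pairwise disjoint sets of variables. Hence
$X$ occurs in $\beta(X)$, and no other live variable does. So $\beta(X)=yXz$,
where $y$ and $z$ contain only letters and dead variables. We take
$y_X=\alpha_a(y)$ and $z_X=\alpha_a(z)$.
\end{proof}

A \emph{pumping family} is a sequence of accepting runs of the form
\[
 \rho(n)=\rho_0\;a_1(c_1a_1)^n\;\rho_1\cdots a_r(c_ra_r)^n\;\rho_r
 \qquad(n\in\N),
\]
where $r\ge0$ and $h(a_ic_ia_i)=h(a_i)$ for all $i$.

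To compare outputs we read them as numbers. Let $B=|\Sigma|+1$, and identify
$\Sigma$ with the digits $1,\dots,B-1$. Let $\val(v)$ be the number with base-$B$
expansion $v$, and let $\pow(v)=B^{|v|}$. No digit is zero, so $\val$ is
injective. Moreover,
\begin{equation}\label{eq:val}
 \val(vv')=\val(v)\pow(v')+\val(v'),\qquad \pow(vv')=\pow(v)\pow(v').
\end{equation}
The dichotomy below is a weak form of a theorem of Saarela~\cite{Saa15}.

\begin{lemma}\label{lem:dichotomy}
Let $\rho(n)$ and $\rho'(n)$ be pumping families. Then
$\out(\rho(n))=\out(\rho'(n))$ holds either for all $n\in\N$ or for only finitely
many $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pump} and induction along $\rho(n)$, the content of each
variable is a concatenation of fixed words and $n$-th powers of fixed words. The
last state does not depend on $n$, so the output has this form too. For
$v\ne\varepsilon$ we have
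\[
 \pow(v^n)=(B^n)^{|v|},\qquad
 \val(v^n)=\val(v)\,\frac{(B^n)^{|v|}-1}{B^{|v|}-1}.
\]
By~\eqref{eq:val}, the number $\val(\out(\rho(n)))$ is therefore a polynomial in
$B^n$. The same holds for $\rho'(n)$. The difference of the two polynomials is
zero or has finitely many roots.
\end{proof}

To handle several parameters we use the argument by which~\cite{FJLMPW25} solves
systems of word inequalities. Call $S\subseteq\N^d$ \emph{thick} if every
axis-parallel line that meets $S$ has all but finitely many of its points in $S$.

\begin{lemma}\label{lem:thick}
Finitely many non-empty thick subsets of $\N^d$ have a common point.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Pick a point in each set.
For large enough $N$, changing the first coordinate to $N$ keeps each point in
its set. The slices of the sets at first coordinate $N$ are then non-empty thick
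subsets of $\N^{d-1}$.
\end{proof}

\subsection{Weighted automata}

A \emph{weighted automaton} of dimension $d$ consists of a row vector $\lambda$,
a $d\times d$ matrix $A_\sigma$ for each letter $\sigma$, and a column vector
$\gamma$, all with integer entries written in binary. It computes the function
$v\mapsto\lambda A_v\gamma$, where $A_v$ is the product of the matrices along
$v$. Sums and pointwise products of such functions are computed by direct sums
and Kronecker products, which respectively add and multiply dimensions. A DFA is
a weighted automaton for the characteristic function of its language.

\begin{theorem}[\cite{Sch61,Tze96}; see also \cite{KMOWW13}]\label{thm:zero}
Whether a given weighted automaton computes the zero function is decidable in
$\mathrm{NC}$. Hence it is decidable in polynomial time, and also in
polylogarithmic space.
\end{theorem}

\begin{lemma}\label{lem:linear}
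There is a weighted automaton over $\Delta$, of dimension $|Q|\,3^m$, that maps
every accepting run $\rho$ to $\val(\out(\rho))$. Each of its entries is
computable in time polynomial in $|T|$.
\end{lemma}

\begin{proof}
The \emph{monomials} of a valuation $\nu$ are the $3^m$ products
$\prod_{X\in\X}g_X$, where each $g_X$ is one of $1$, $\val(\nu(X))$ and
$\pow(\nu(X))$. Let $v$ be copyless. By~\eqref{eq:val}, both $\val(\nu(v))$ and
$\pow(\nu(v))$ are fixed integer linear combinations of monomials that involve
only variables of $v$. For an update $\alpha$, the words $\alpha(X)$ share no
variable. So each monomial of $\nu\circ\alpha$ is a fixed integer linear
combination of the monomials of $\nu$. Each coefficient is a product of $m$
coefficients obtained from~\eqref{eq:val}.

We use one block of $3^m$ coordinates for each state. The vector $\lambda$ holds
the monomials of $\nu_0$ in every block. The matrix of $(p,\sigma,\alpha,q)$ sends
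block $p$ to block $q$ by the linear map just described, and is zero elsewhere.
On the block of a final state $q$, the vector $\gamma$ is the linear form that
gives $\val(\nu(O(q)))$.
\end{proof}

\subsection{Selecting runs}

Fix a linear order on $\Delta$, and compare runs of equal length
lexicographically. The following selection is used in~\cite{SdS10,FJLMPW25}, with
$P$ defined by a bound on the lag or the delay.

\begin{lemma}\label{lem:select}
Let $P\subseteq\Gamma_2^*$ be a regular set of pairs of accepting runs with equal
outputs. There is a regular set $K$ of accepting runs, computable in elementary
time from $T$ and an automaton for $P$, such that:
\begin{enumerate}
\item every accepting run has the same input and output as some run in $K$;
\item no two distinct runs in $K$ form a pair in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard every accepting run that is paired in $P$, in either order, with a
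smaller run. The discarded runs are a projection of a regular language over
$\Gamma_2$, so the set $K$ of remaining accepting runs is regular. The second
property is immediate. The first holds because the least accepting run with a
given input and output is never discarded.
\end{proof}

\section{The Decomposition Theorem}\label{sec:decomposition}

Among any $k+1$ accepting runs of a $k$-valued SST on one input, two have the
same output. We show that a finite automaton can point out two such runs. The
idea of using subspaces as states is taken from the linear hull of Bell and
Smertnig~\cite{BS23}.

\begin{lemma}\label{lem:product}
Let $f_1,\dots,f_r$ be functions given by weighted automata, whose pointwise
product is zero. One can compute in elementary time regular languages
$L_1,\dots,L_r$ that cover all words and such that $f_i$ vanishes on $L_i$.
\end{lemma}

\begin{proof}
Taking a direct sum, write $f_i(v)=\lambda A_v\gamma_i$ in some dimension $d$.
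For $x\in\Q^d$ put $p_v(x)=\prod_{i}xA_v\gamma_i$, and let $Z$ be the set of
common zeros of all the $p_v$. Then $\lambda\in Z$. Since
$p_{\sigma v}(x)=p_v(xA_\sigma)$, we also have $ZA_\sigma\subseteq Z$.

The $p_v$ are homogeneous polynomials of degree $r$, so they span a space of
dimension at most $d^r$. By the identity above, the span of $\{p_v:|v|\le j\}$
stops growing for good as soon as it fails to grow once. We can thus compute at
most $d^r$ of the $p_v$ whose common zeros are $Z$. The zero set of each is a
union of $r$ subspaces. Distributing the intersection, we write $Z$ as a union of
at most $r^{d^r}$ subspaces.

These subspaces are the states of a DFA. Recall that, over $\Q$, a subspace
contained in a finite union of subspaces is contained in one of them. So for each
state $V$ and letter $\sigma$ we can choose a successor state that contains
$VA_\sigma$. As initial state we choose one that contains $\lambda$. The state
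reached on $v$ then contains $\lambda A_v$. Since $p_\varepsilon$ vanishes on
$Z$, the same fact lets us label each state with an index $i$ such that
$x\mapsto x\gamma_i$ vanishes on it. Let $L_i$ be the set of words that lead to a
state labelled $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Let $T$ be $k$-valued, with $k\ge1$. For $0\le i<j\le k$ define a function on
$\Gamma_{k+1}^*$ by
\[
 f_{ij}(\rho_0,\dots,\rho_k)=\val(\out(\rho_i))-\val(\out(\rho_j))
\]
if all tracks are accepting runs, and by $0$ otherwise. By
Lemma~\ref{lem:linear}, these functions are computed by weighted automata. Their
product is zero because $T$ is $k$-valued. Let $L_{ij}$ be the languages given by
Lemma~\ref{lem:product}. Let $P$ consist of the pairs $(\rho_i,\rho_j)$, for all
$i<j$ and all tuples of accepting runs $(\rho_0,\dots,\rho_k)\in L_{ij}$. Then
$P$ is regular, and paired runs have equal outputs. Any $k+1$ accepting runs on
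one input include a pair in $P$. So the set $K$ of Lemma~\ref{lem:select} has at
most $k$ runs on each input.

For $1\le i\le k$, let $K_i$ contain the $i$-th smallest run of $K$ on each
input, if there is one. Having at least $j$ smaller runs in $K$ on the same input
is a projection of a regular property of words over $\Gamma_{j+1}$. Hence $K_i$
is regular, with a DFA of elementary size. Make this DFA remember the last
transition of $T$ that it has read. It becomes an unambiguous SST if each edge
takes its input letter and update from its label, and each final state uses the
word $O(q)$ of the state $q$ that $T$ has reached. Finally, distribute the at
most $k$ outputs for the empty input among the $k$ SSTs, using isolated states
that are both initial and final.
\end{proof}

\section{Finite valuedness}\label{sec:finite}

We first define the blocks between which a run can choose. We write
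$t_\tL,t_\tM,t_\tR$ for the left, middle and right tracks of a word
$t\in\Gamma_3^*$.

\begin{definition}
A \emph{switch} is a word $t\in\Gamma_3^*$ such that $t_\tL$ is a loop at some
state $p$, $t_\tR$ is a loop at some state $q$ (possibly equal to $p$), and
$t_\tM$ is a run from $p$ to $q$. Its \emph{kind} is the pair
$(h(t_\tL),h(t_\tR))$.
\end{definition}

Whether a word is a switch, and of which kind, depends only on its type. A
sequence of switches of one kind, with one member underlined, denotes a run from
$p$ to $q$:
\[
 t_1\cdots t_{i-1}\,\ul{t_i}\,t_{i+1}\cdots t_n
 \;=\;(t_1)_\tL\cdots(t_{i-1})_\tL\;(t_i)_\tM\;(t_{i+1})_\tR\cdots(t_n)_\tR .
\]
The input of this run does not depend on which member is underlined.

For non-empty runs $\rho,\rho'$ from $p$ to $q$, we write $\rho\equiv\rho'$ if
$\out(u\rho w)=\out(u\rho'w)$ whenever $u\rho w$ is an accepting run. This is an
equivalence relation, and it is preserved when both runs are extended by the same
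run on the left or on the right.

Two words over $\Gamma_3$ are \emph{adjacent} if they are, in some order,
\[
 x\,a\,z\quad\text{and}\quad x\,aca\,z,
 \qquad\text{where } x,a,c,z\in\Gamma_3^*\text{ and }h(aca)=h(a).
\]
Adjacent words have the same type. Every word is adjacent to itself, as one may
take $a=c=\varepsilon$.

\begin{definition}
A \emph{pattern} is a triple $(s,t,t')$ of switches of one kind, with $t$ and
$t'$ adjacent. It is \emph{divergent} if
\[
 s\,\ul{t}\,s\,t'\,s\;\not\equiv\;s\,t\,s\,\ul{t'}\,s .
\]
\end{definition}

\begin{theorem}\label{thm:char}
An SST is finite-valued if and only if it has no divergent pattern.
\end{theorem}

We first derive Theorem~\ref{thm:main} from this characterization. Its two
directions are then proved in Sections~\ref{sec:necessary}
and~\ref{sec:sufficient}.

\subsection{Effectiveness of finite valuedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
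\emph{Upper bounds.}
A divergent pattern is witnessed by seven words $u,w\in\Delta^*$ and
$s,x,a,c,z\in\Gamma_3^*$, together with a choice of which of $xaz$ and $xacaz$ is
$t$ and which is $t'$. We test the two choices separately. Call the seven words
\emph{valid} if
\begin{itemize}
\item $h(aca)=h(a)$,
\item $s$ and $xaz$ are switches of the same kind, and
\item $u\,s_\tM\,w$ is an accepting run.
\end{itemize}
We must decide whether, for some valid words, the runs
\[
 \rho=u\;s\,\ul{t}\,s\,t'\,s\;w
 \qquad\text{and}\qquad
 \rho'=u\;s\,t\,s\,\ul{t'}\,s\;w
\]
have different outputs.

Take the disjoint union of two copies of $\Delta$ and five copies of $\Gamma_3$.
A word over this alphabet encodes seven words, namely its projections to the
seven copies. Let $f$ map it to $\val(\out(\rho))-\val(\out(\rho'))$ if the
encoded words are valid, and to $0$ otherwise. We construct a weighted automaton
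for $f$.

Validity depends only on the types of the $17$ tracks of the seven words, so a
DFA with $|M|^{17}$ states recognizes it. The run $\rho$ is a concatenation
$\pi_1\cdots\pi_{13}$, where each $\pi_i$ is a prescribed one of these tracks.
Let $(\lambda,A,\gamma)$ be the automaton of Lemma~\ref{lem:linear}, of dimension
$d=|Q|\,3^m$. For valid words,
\[
 \val(\out(\rho))=\sum_{j_0,\dots,j_{13}}
 \lambda[j_0]\,A_{\pi_1}[j_0,j_1]\cdots A_{\pi_{13}}[j_{12},j_{13}]\,
 \gamma[j_{13}] .
\]
Each entry $A_{\pi_i}[j,j']$, as a function of the encoding, is computed by a
weighted automaton of dimension $d$. On letters of the relevant copy it applies
the matrix of the transition on the relevant track, and on other letters it
applies the identity. The same holds for $\rho'$. Taking sums and products, we
obtain an automaton for $f$ of dimension $2d^{27}|M|^{17}$, each entry of which
is computable in time polynomial in $|T|$.

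By Theorem~\ref{thm:char}, $T$ is finite-valued if and only if $f$ is zero for
both choices of $(t,t')$. For fixed $m$ the automaton has polynomial size, and
Theorem~\ref{thm:zero} gives a \PTime{} algorithm. In general it has exponential
size. We then run the polylogarithmic-space test on it and recompute its entries
on demand, which takes polynomial space.

\smallskip
\emph{Lower bound.}
We recall the reduction of~\cite{FJLMPW25}. Given deterministic SSTs $T_1$ and
$T_2$, compare their domains in polynomial time. If these differ, return a fixed
SST that is not finite-valued. Otherwise return an SST that reads
$v_1\#\cdots v_n\#$, with $\#$ a new letter, and simulates on each block either
$T_1$ or $T_2$, chosen non-deterministically. At each $\#$ it appends the result
and a $\#$ to an additional variable, which holds the final output, and clears
the other variables. If $T_1$ and $T_2$ are equivalent, this SST is $1$-valued.
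If they differ on $v$, it has $2^n$ outputs on $(v\#)^n$.
\end{proof}

\subsection{A necessary condition for finite valuedness}\label{sec:necessary}

We place $k$ groups of switches side by side. Any two of the groups reproduce the
given pattern once the others are pumped down to nothing.

\begin{lemma}\label{lem:necessary}
An SST with a divergent pattern is not finite-valued.
\end{lemma}

\begin{proof}
Let $(s,t,t')$ be divergent, as witnessed by runs $u$ and $w$. Let $x,a,c,z$
witness that $t$ and $t'$ are adjacent, and put $t(e)=x\,a(ca)^e\,z$. All the
words $t(e)$ are switches of the same kind as $s$, and $t$ and $t'$ are among
them. Fix $k\ge2$. For $(e_1,n_1,\dots,e_k,n_k)\in\N^{2k}$, consider the sequence
of switches
\[
 s\;\bigl(t(e_1)\,s\bigr)^{n_1}\cdots\bigl(t(e_k)\,s\bigr)^{n_k}.
\]
We call $(t(e_i)\,s)^{n_i}$ its $i$-th \emph{group}. If $n_i\ge1$, let $\rho_i$
be the accepting run obtained by underlining the first switch of the $i$-th
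group, and adding $u$ on the left and $w$ on the right. These runs all have the
same input. For $i<j$, let $S_{ij}\subseteq\N^{2k}$ be the set of tuples for
which $n_i,n_j\ge1$ and $\out(\rho_i)\ne\out(\rho_j)$.

The set $S_{ij}$ is non-empty. Indeed, choose $t(e_i)=t$, $t(e_j)=t'$ and
$n_i=n_j=1$, and set every other $n_g$ to $0$. The sequence is then
$s\,t\,s\,t'\,s$, and $\rho_i,\rho_j$ are the two runs that witness divergence.

The set $S_{ij}$ is also thick. Start from one of its points and vary one
coordinate. By Lemma~\ref{lem:dichotomy}, it suffices to check that $\rho_i$ and
$\rho_j$ range over pumping families.
\begin{itemize}
\item Varying $e_g$ pumps a factor $a(ca)^{e_g}$ in each switch $t(e_g)$ of the
$g$-th group, and $h(aca)=h(a)$ holds on every track.
\item If $g\notin\{i,j\}$, varying $n_g\ge0$ pumps $s\,(t(e_g)\,s)^{n_g}$. Here
the first $s$ is the switch just before the $g$-th group.
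\item If $g\in\{i,j\}$, varying $n_g\ge1$ pumps $s\,(t(e_g)\,s)^{n_g-1}$, which
is the $g$-th group without its first switch.
\end{itemize}
In the last two cases the pumped factor contains neither underlined switch. So
each of the two runs uses only its left track or only its right track. On these
tracks $s$ and $t(e_g)$ have the same idempotent type, as required.

By Lemma~\ref{lem:thick}, some tuple lies in all the sets $S_{ij}$. For this
tuple, $\rho_1,\dots,\rho_k$ have the same input and $k$ different outputs. Since
$k$ was arbitrary, the SST is not finite-valued.
\end{proof}

\subsection{A sufficient condition for finite valuedness}\label{sec:sufficient}

Let $\approx$ be the transitive closure of adjacency. It is a congruence on
$\Gamma_3^*$, and congruent words have the same type. The next lemma is an
instance of Brown's theorem on locally finite semigroups~\cite{Bro71}, but its
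direct proof is short.

\begin{lemma}\label{lem:index}
The congruence $\approx$ has finite index. In particular, its classes are regular.
\end{lemma}

\begin{proof}
Colour each pair of positions in a word by the type of the factor between them.
By Ramsey's theorem, every sufficiently long word has four positions all of whose
pairs have the same colour. It then has a factor $acb$, where $a,c,b$ are
non-empty and have the same idempotent type. Now
\[
 a\,c\,b\;\approx\;a\,c\,(b\,a\,b)\;=\;\bigl(a\,(cb)\,a\bigr)\,b\;\approx\;a\,b .
\]
So every sufficiently long word is congruent to a shorter one.
\end{proof}

\emph{From now on we assume that $T$ has no divergent pattern.} We strengthen
this assumption in two steps. In each we insert $n\ge1$ auxiliary blocks and then
pass to $n=0$. The first step replaces adjacency by congruence.

\begin{lemma}\label{lem:chain}
If $s,t,t'$ are switches of one kind and $t\approx t'$, then
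$s\,\ul{t}\,s\,t'\,s\equiv s\,t\,s\,\ul{t'}\,s$.
\end{lemma}

\begin{proof}
We use induction on the length of a chain of adjacent words from $t$ to $t'$. For
adjacent $t,t'$ the claim is our assumption. Otherwise, let $t''$ precede $t'$ in
the chain. It is a switch of the same kind. For every $n\ge1$,
\[
 s\,\ul{t}\,s\,(t''s)^n\,t'\,s\;\equiv\;s\,t\,s\,(t''s)^n\,\ul{t'}\,s .
\]
To see this, move the underlining in steps. It moves from $t$ to the first $t''$
by the induction hypothesis. It moves from each $t''$ to the next, and from the
last $t''$ to $t'$, because the patterns $(s,t'',t'')$ and $(s,t'',t')$ are not
divergent.

The factor $s\,(t''s)^n$ is read on the right track in the first run, and on the
left track in the second. On both tracks, $s$ and $t''$ have the same idempotent
type. So, between any $u$ and $w$ that make them accepting, the two sides are
pumping families. By Lemma~\ref{lem:dichotomy}, the equivalence also holds for
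$n=0$.
\end{proof}

We still do not have a regular set of pairs of runs, because the same switch $s$
must occur three times. The second step removes its outer copies. Call a switch
$t$ \emph{padded} if
\begin{itemize}
\item $t_\tL$ and $t_\tM$ have a common prefix of type $h(t_\tL)$, and
\item $t_\tM$ and $t_\tR$ have a common suffix of type $h(t_\tR)$.
\end{itemize}
Padded switches form a regular language, since an automaton can guess the prefix
and the suffix and compute their types.

\begin{lemma}\label{lem:padded}
If $s,t,t'$ are switches of one kind, $t$ and $t'$ are padded, and $t\approx t'$,
then $\ul{t}\,s\,t'\equiv t\,s\,\ul{t'}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, for every $n\ge1$,
\[
 (ts)^n\;\ul{t}\,s\,t'\;(st')^n\;\equiv\;(ts)^n\;t\,s\,\ul{t'}\;(st')^n .
\]
Let $a$ be a common prefix of $t_\tL$ and $t_\tM$ of type $h(t_\tL)$, and write
$t_\tL=aa'$. Both runs begin with $(t_\tL s_\tL)^na=a\,(a's_\tL\,a)^n$. Moreover
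$h(a\,a's_\tL\,a)=h(a)$, since $t_\tL$, $s_\tL$ and $a$ have the same idempotent
type. Symmetrically, let $b$ be a common suffix of $t'_\tM$ and $t'_\tR$ of type
$h(t'_\tR)$, and write $t'_\tR=b'b$. Both runs end with $b\,(s_\tR b'\,b)^n$, and
$h(b\,s_\tR b'\,b)=h(b)$. In each run this prefix and this suffix lie on opposite
sides of the central $s$, so they do not overlap. Between any $u$ and $w$ that
make them accepting, the two sides are thus pumping families.
Lemma~\ref{lem:dichotomy} gives the equivalence for $n=0$.
\end{proof}

We conclude with the classical criterion for finite ambiguity. An NFA is
\emph{finitely ambiguous} if the number of its accepting paths on a word is
bounded.

\begin{theorem}[{\cite[Theorem 3.1]{WS91}}]\label{thm:ida}
Suppose that every state of an NFA lies on an accepting path. The NFA fails to be
finitely ambiguous if and only if there are states $p\ne q$ and a word that labels
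paths from $p$ to $p$, from $p$ to $q$, and from $q$ to $q$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
One direction is Lemma~\ref{lem:necessary}. For the other, let $T$ have no
divergent pattern. Let $P$ be the set of all pairs of accepting runs
\[
 \bigl(u\;\ul{t}\,s\,t'\;w,\ \ u\;t\,s\,\ul{t'}\;w\bigr)
\]
with $s,t,t'$ as in Lemma~\ref{lem:padded}. By that lemma, paired runs have equal
outputs. As a word over $\Gamma_2$, such a pair is the concatenation
\[
 (u,u)\;(t_\tM,t_\tL)\;(s_\tR,s_\tL)\;(t'_\tR,t'_\tM)\;(w,w).
\]
Once the common $\approx$-class of $t$ and $t'$ is fixed, the words $u,t,s,t',w$
range independently over regular languages. There are finitely many classes by
Lemma~\ref{lem:index}, so $P$ is regular. Let $K$ be given by
Lemma~\ref{lem:select}. It suffices to show that $K$ has a bounded number of runs
on each input.

Suppose it does not. Take a DFA for $K$ that remembers the last letter it has
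read, and remove the states that lie on no accepting path. Replace each edge
label, which is a transition of $T$, by its input letter. No two edges are
merged, so the accepting paths of the resulting NFA correspond bijectively to the
runs in $K$. Theorem~\ref{thm:ida} now yields $u,\ell,\mu,r,w\in\Delta^*$, where
$\ell,\mu,r$ have the same non-empty input, such that
\[
 u\,\ell^i\mu\,r^j\,w\in K\qquad\text{for all }i,j\ge0 .
\]
Also $\ell\ne\mu$, because these words lead from one state of the DFA to two
different states.

Choose $N\ge1$ such that $h(\ell^N)$ and $h(r^N)$ are idempotent, and replace
$(\ell,\mu,r)$ by $(\ell^N,\mu r^{N-1},r^N)$. This preserves the properties
above. Now $s=(\ell,\mu,r)$ is a switch, and $t=(\ell^3,\ell\mu r,r^3)$ is a
padded switch of the same kind. Hence the runs
\[
 u\;\ul{t}\,s\,t\;w=u\,\ell\,\mu\,r^5\,w
 \qquad\text{and}\qquad
 u\;t\,s\,\ul{t}\;w=u\,\ell^5\mu\,r\,w
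\]
form a pair in $P$. Both belong to $K$, and they are distinct since $\ell\ne\mu$.
This contradicts Lemma~\ref{lem:select}.
\end{proof}

\section{Conclusion}

We have reproved the decidability of finite valuedness for SSTs, with the
complexity bounds of~\cite{FJLMPW25}, and the decomposition theorem. Neither proof
examines where in the output a letter is placed. The characterization uses only
one fact about outputs, Lemma~\ref{lem:dichotomy}. The decision procedure and the
decomposition use their linear encoding, Lemma~\ref{lem:linear}.

\paragraph{Further questions.}
Our algorithm is exponential only in the number of variables. By the lower bound,
removing this dependence would give a polynomial-time equivalence test for
deterministic SSTs. It would also be interesting to adapt the method to SSTs that
may copy variables. There the skeleton monoid can be infinite and
Lemmas~\ref{lem:pump} and~\ref{lem:linear} fail, so a different notion of type
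would be needed.

\end{document}
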